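\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\JNp}{{\mathrm{JN}_p}}
\newcommand{\JNa}{{\mathrm{JN}_p^\alpha}}
\newcommand{\Oga}{{\cO^p_{\gamma-\alpha p,\gamma}}}

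\title[Weak-type embeddings of John-Nirenberg spaces]{The full range of weak-type embeddings of John-Nirenberg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The John-Nirenberg space $\JNp(\rn)$, $1<p<\infty$, is shown to embed in the weak-type oscillation space $\cO^p_\gamma$ of Dafni and Shaabani if and only if $\gamma<0$ or $\gamma\ge n$. The endpoint $\gamma=n$ is false for dyadic $\JNp$. More generally, we characterize all weights depending on the sidelength which can replace the powers in this embedding, and we find the exact range of powers for the whole scale of John-Nirenberg-Campanato spaces. Examples give the necessity of the conditions and show that none of these quasi-norms characterizes $\JNp$.
\end{abstract}

\maketitle

\section{Introduction}

A number of classical function spaces have recently been described by weak-type conditions on means and mean oscillations. We refer to Frank \cite{Frank} and to Dom\'inguez and Milman \cite{DM} for the Euclidean theory, and to \cite{HYYZ} for metric measure spaces. Our starting point is the dyadic approach of Dafni and Shaabani \cite{DS}, who found that functions in the John-Nirenberg space satisfy a family of such conditions. The aim of this paper is to determine exactly which ones they satisfy.

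For $f\in L^1_{loc}(\rn)$ and a bounded set $E$ of positive measure, write
$$f_E:=\fint_E f,\qquad O(f,E):=\fint_E|f-f_E|.$$
All cubes are half-open with sides parallel to the axes, $\ell(Q)$ is the sidelength of $Q$, and $\cD$ is the collection of dyadic cubes. For $1\le p<\infty$ and $\gamma_1,\gamma_2\in\R$, the quasi-norms introduced in \cite{DS} are
\begin{equation}\label{Odef}
\|f\|_{\cO^p_{\gamma_1,\gamma_2}}:=\Bigg(\sup_{\lambda>0}\lambda^p\sum_{\substack{Q\in\cD\\ \ell(Q)^{\gamma_1/p}O(f,Q)>\lambda}}\ell(Q)^{n-\gamma_2}\Bigg)^{1/p},
\end{equation}
and $\cO^p_\gamma$ stands for $\cO^p_{\gamma,\gamma}$. The choice $\gamma_1=0$, $\gamma_2=p$ discretizes the quasi-norm by which Frank characterized $\dot W^{1,p}(\rn)$. We compare \eqref{Odef} with the seminorms
\begin{equation}\label{JNdef}
\|f\|_{\JNa}:=\Bigg(\sup_{\cP}\sum_{Q\in\cP}|Q|\big(\ell(Q)^{-\alpha}O(f,Q)\big)^p\Bigg)^{1/p},
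\end{equation}
where $\cP$ runs over the finite collections of disjoint cubes. For $\alpha=0$ this defines the space $\JNp(\rn)$ of John and Nirenberg \cite{JN}, and allowing only $\cP\subset\cD$ gives the larger space $\JNp(\rn,\cD)$. Other values of $\alpha$ give spaces of John-Nirenberg-Campanato type \cite{TYY}. See \cite{DHKY,Sh} for the structure and duality of $\JNp$.

Let $1<p<\infty$. It is proved in \cite[Theorem 3.3]{DS} that
\begin{equation}\label{old}
\JNp(\rn,\cD)\subset\cO^p_\gamma,\qquad \gamma\notin[0,n],
\end{equation}
and in \cite[Corollary 6.3]{DS} that $\JNp(\rn)$ embeds in the upper half-space version of $\cO^p_\gamma$ for the same $\gamma$. The range in \eqref{old} cannot be enlarged \cite[Section 7]{DS}. Those counterexamples concern only the dyadic space, however, while $L^p\subset\cO^p_\gamma$ for every $\gamma\ne0$. This leaves open the range $0<\gamma\le n$ for $\JNp(\rn)$ itself, which lies between the two. We show (see Theorem~\ref{powers}) that
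\begin{equation}\label{new}
\JNp(\rn)\subset\cO^p_\gamma\quad\Longleftrightarrow\quad \gamma<0\ \text{ or }\ \gamma\ge n,
\end{equation}
and that the same is true in the upper half-space (see Corollary~\ref{continuous}). The endpoint $\gamma=n$, proved in Section~\ref{Endpoint}, is the estimate
\begin{equation}\label{count}
\#\big\{Q\in\cD:|Q|^{1/p}O(f,Q)>\lambda\big\}\le C\lambda^{-p}\|f\|_{\JNp(\rn)}^p,\qquad\lambda>0.
\end{equation}
For disjoint cubes this is immediate from the definition; the point is that all the dyadic cubes are counted at once. Korte and Takala \cite{KT} showed that for $f\in\JNp$ certain Morrey-type averages, which dominate $|Q|^{1/p}O(f,Q)$, tend to zero on very small and on very large cubes. One can view \eqref{count} as a quantitative form of this vanishing for the oscillations. As in their work, we look for oscillation in the region between two nested cubes. We combine this with a decomposition of a tree of cubes into chains, and with a good-$\lambda$ argument.

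In Section~\ref{Range} we replace $\ell(Q)^{n-\gamma}$ by $h(\ell(Q))$, for a completely arbitrary positive function $h$, and give a necessary and sufficient condition on $h$ for the embedding (see Theorem~\ref{weights}). In particular, \eqref{count} is sharp in a strong sense. If $h(t)$ is nondecreasing and $h(t)/t^n$ is nonincreasing, then the embedding of $\JNp$ holds only for $h\approx1$, so that not even a logarithmic gauge is allowed. We also decide, for every $n$, $p$, $\alpha$ and $\gamma$, whether $\JNa$ embeds in $\Oga$. These pairs account for all the spaces \eqref{Odef}. The case $\alpha=1$ is that of Sobolev and BV functions. It is due to Cohen, Dahmen, Daubechies and DeVore \cite{CDDD} for $p=1$, and is covered for $p>1$ by \cite{LYYZZ,DS}; we include it to complete the picture. For $\alpha=1$, and in the two exceptional cases excluded by \eqref{standing} below, we treat only power weights.

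The negative results are in Section~\ref{Examples}. They use Cantor-type constructions, as do \cite[Example 5]{DS} and the function in $\JNp\setminus L^p$ of Dafni, Hyt\"onen, Korte and Yue \cite{DHKY}. To control non-dyadic cubes, we spread each generation evenly through the previous one.

\section{The endpoint embedding}\label{Endpoint}

Throughout the paper $1\le p<\infty$ and $1/p'=1-1/p$. Constants implied by $\lesssim$ and $\approx$ depend only on $n,p,\alpha$, and on $\gamma$ when it is present. Put
$$\theta:=\frac np-\alpha,\qquad e(Q)=e(f,Q):=\ell(Q)^\theta O(f,Q)=\ell(Q)^{\theta-n}\int_Q|f-f_Q|.$$
For $\Omega\subset\rn$, let $V(\Omega)$ be the supremum of $\sum_{Q\in\cP}e(Q)^p$ over finite collections $\cP$ of disjoint cubes contained in $\Omega$. Thus $V(\rn)=\|f\|_\JNa^p$, and $V$ is monotone and superadditive on disjoint sets. We use freely that $e(\cdot,Q)$ is a seminorm and that $O(f,E)\le2\fint_E|f-c|$ for every constant $c$.

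In this section we assume
\begin{equation}\label{standing}
\alpha>-\frac n{p'},\qquad\text{and}\quad \alpha\ne\frac1p\ \text{ if } n=1.
\end{equation}
Equivalently, $\theta<n$, and $\theta\neq0$ if $n=1$. This includes $\JNp$ for $1<p<\infty$.

\begin{theorem}\label{monotone}
Assume \eqref{standing}. Let $\cC\subset\cD$, and let $h:\cC\to(0,\infty)$ satisfy $h(Q')\ge h(Q)$ whenever $Q'\subset Q$. Then for all $\lambda>0$,
$$\lambda^p\sum_{Q\in\cC,\ e(Q)^p>\lambda^ph(Q)}h(Q)\lesssim\|f\|_\JNa^p,$$
with a constant independent of $\cC$ and $h$.
\end{theorem}

Taking $h=1$ gives \eqref{count}. Taking $h(Q)=\ell(Q)^{n-\gamma}$ gives all $\gamma\ge n$ with a single constant. The non-dyadic cubes enter the proof only through the following lemma.

\begin{lemma}\label{chain}
Assume \eqref{standing}. Let $Q_0\supset Q_1\supset\dots\supset Q_m$ be dyadic cubes, each a child of the preceding one, and let $B=\max_i e(Q_i)$. Then for every $H>0$,
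$$\sum_{i=0}^m\min\{e(Q_i)^p,H\}\lesssim V(Q_0\setminus Q_m)+H\log\Big(2+\frac{B^p}H\Big).$$
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Write $\ell_i=\ell(Q_i)$, $S_i=Q_i\setminus Q_{i+1}$ and $V=V(Q_0\setminus Q_m)$. We will find $\sigma=\sigma(n,\theta)>0$, numbers $x_i\ge0$, and a set $J$ of at most four indices, such that
\begin{equation}\label{goal}
e(Q_i)\lesssim x_i+B\sum_{j\in J}2^{-\sigma|i-j|},\qquad \sum_ix_i^p\lesssim V.
\end{equation}
This suffices, since $\sum_{k\ge0}\min\{B^p2^{-\sigma pk},H\}\lesssim H\log(2+B^p/H)$.

\medskip\noindent
Case 1: $n\ge2$.

For $i\le m-2$ let $U_i=Q_i\setminus Q_{i+2}$ and $v_i=V(U_i)^{1/p}$. The sets $U_i$ with $i$ of a given parity are disjoint, so $\sum v_i^p\le2V$. The set $U_i$ consists of $4^n-1$ cubes of sidelength $\ell_i/4$. Since $n\geq2$, any two of them can be joined by a path of such cubes in which consecutive ones share a face. If $P,P'$ share a face and $T$ is the cube of the same size having one half in each, then
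$$|f_P-f_{P'}|\lesssim O(f,P)+O(f,T)+O(f,P')\lesssim\ell_i^{-\theta}v_i.$$
Hence $O(f,U_i)\lesssim\ell_i^{-\theta}v_i$.

Set $A_i=\int_{Q_i}|f-f_{S_i}|$ for $i\le m-1$. As $S_i$ and $S_{i+1}$ are subsets of $U_i$ of comparable measure, for $i\le m-2$ we have
$$A_i\le\int_{S_i}|f-f_{S_i}|+|Q_{i+1}||f_{S_i}-f_{S_{i+1}}|+A_{i+1}\le C\ell_i^{n-\theta}v_i+A_{i+1}.$$
Moreover $A_{m-1}\lesssim\ell_{m-1}^{n-\theta}B$, because $|S_{m-1}|\ge|Q_{m-1}|/2$. Iterating, and using $e(Q_i)\le2\ell_i^{\theta-n}A_i$, we get
$$e(Q_i)\lesssim\sum_{j=i}^{m-2}2^{-(j-i)(n-\theta)}v_j+2^{-(m-i)(n-\theta)}B.$$
This is trivially true for $i=m$ as well. Since $\theta<n$, Young's inequality gives \eqref{goal}.

\medskip\noindent
Case 2: $n=1$.

Let $\sigma=\min\{|\theta|,1-\theta\}>0$. Let $I^-$ and $I^+$ be the parts of $Q_0$ to the left and to the right of $Q_m$. We first show that there are constants $c^\pm$ for which
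\begin{equation}\label{hardy}
x_i^\pm:=\ell_i^{\theta-1}\int_{Q_i\cap I^\pm}|f-c^\pm|\quad\text{satisfy}\quad\sum_i(x_i^\pm)^p\lesssim V.
\end{equation}
By symmetry it is enough to consider $I^+=[z,z+t_0)$ with $t_0>0$. For $k\ge0$ put $t_k=2^{-k}t_0$, $W_k=[z+t_{k+1},z+t_k)$ and $v_k=e(W_k\cup W_{k+1})$. Then $\sum v_k^p\le2V$ and
$$O(f,W_k)+|f_{W_k}-f_{W_{k+1}}|\lesssim t_k^{-\theta}v_k.$$
Take $c^+=f_{W_0}$ if $\theta>0$. If $\theta<0$, take $c^+=\lim_kf_{W_k}$, which exists by the last estimate. Telescoping over $j\le k$ in the first case and over $j\ge k$ in the second, we obtain
$$z_k:=t_k^\theta\fint_{W_k}|f-c^+|\lesssim\sum_j2^{-|\theta||k-j|}v_j.$$
Since $Q_i\cap I^+\subset[z,z+\ell_i)$, we also have $x_i^+\le\sum_{t_k\le2\ell_i}(t_k/\ell_i)^{1-\theta}z_k$. Two applications of Young's inequality prove \eqref{hardy}.

Let $g$ be equal to $c^\pm$ on $I^\pm$ and to $f_{Q_m}$ on $Q_m$. Then
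\begin{equation}\label{step}
e(f-g,Q_i)\le2(x_i^-+x_i^+)+2\cdot2^{-(m-i)(1-\theta)}B,
\end{equation}
and consequently $\max_ie(g,Q_i)\lesssim B+V^{1/p}$. Comparing $O(g,Q_i)$ with the double average of $|g(x)-g(y)|$, we see that
$$e(g,Q_i)\approx\sum_{X,Y}|g_X-g_Y|\,y_i^{X,Y},\qquad y_i^{X,Y}:=\ell_i^{\theta-2}|Q_i\cap X||Q_i\cap Y|,$$
where the sum is over the unordered pairs of distinct nonempty sets among $I^-,Q_m,I^+$. We claim that for each pair there is an index $j$ such that, dropping the superscripts,
\begin{equation}\label{peak}
y_i\le8\cdot2^{-\sigma|i-j|}y_j\quad\text{for all }i.
\end{equation}

For the pair $Q_m,I^\pm$, let $j$ be the last index with $S_j\subset I^\pm$. Then $y_i=0$ for $i>j$, while $y_i\le\ell_m\ell_i^{\theta-1}$ for all $i$ and $y_j=\ell_m\ell_j^{\theta-1}/2$. This gives \eqref{peak}.

For the pair $I^-,I^+$, call $j$ a turn if $S_j$ and $S_{j+1}$ lie on opposite sides of $Q_m$. There is at least one turn. We have $y_j\ge\ell_j^\theta/8$ at each turn, and $y_i\le\ell_i^\theta$ for all $i$. If $\theta<0$, let $j$ be the last turn. Then $y_i=0$ for $i>j$, and \eqref{peak} follows. If $\theta>0$, let $j$ be the first turn. Then \eqref{peak} is clear for $i\ge j$. For $i<j$, one of $I^\pm$ is contained in $Q_j$, so $y_i\le\ell_i^{\theta-1}\ell_j=2^{-(j-i)(1-\theta)}\ell_j^\theta$. This proves the claim.

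It follows that $e(g,Q_i)\lesssim(B+V^{1/p})\sum_j2^{-\sigma|i-j|}$, the sum being over at most three indices. We absorb the part containing $V^{1/p}$ into $x_i$ and add \eqref{step} to obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monotone}]
We may assume that $\cC$ is finite and $\|f\|_\JNa\le1$. Let $\cF$ be the finite collection of dyadic cubes $R$ such that $Q'\subset R\subset Q$ for some $Q,Q'\in\cC$. Extend $h$ to $\cF$ by giving $R$ the value of the smallest cube of $\cC$ containing it. The extension is still monotone. Put
$$\cB_\lambda=\{Q\in\cF:e(Q)^p>\lambda^ph(Q)\},\qquad N(\lambda)=\sum_{Q\in\cB_\lambda}h(Q),\qquad A=\sup_{\lambda>0}\lambda^pN(\lambda).$$
Then $A\le\sum_{Q\in\cF}e(Q)^p<\infty$, and we must show $A\lesssim1$.

Fix $\lambda>0$ and $K\ge2$. Let $\cT\subset\cF$ consist of the dyadic cubes lying between two members of $\cB_\lambda$, in the same sense as above. Call a cube of $\cT$ a leaf if it has no child in $\cT$, and a fork if it has at least two. The leaves are disjoint and belong to $\cB_\lambda$, so the sum of $h$ over them is at most $\lambda^{-p}$. Number the children in $\cT$ of each cube. Assign to each fork the leaf reached by moving to its second child and afterwards always to the first child. This map is injective and, by monotonicity, does not decrease $h$. So the sum of $h$ over the forks is also at most $\lambda^{-p}$. Calling a cube of $\cT$ special if it is a leaf, a fork, or a member of $\cB_{K\lambda}$, we have
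\begin{equation}\label{special}
\sum_{Q\text{ special}}h(Q)\le2\lambda^{-p}+N(K\lambda).
\end{equation}

Each of the remaining cubes of $\cT$ has exactly one child in $\cT$. These cubes therefore split into maximal chains $Q_0\supset\dots\supset Q_m$ as in Lemma~\ref{chain}. The child $Q^*\in\cT$ of $Q_m$ is special, and different chains give different cubes $Q^*$. On such a chain,
$$h(Q_i)\le h(Q^*),\qquad e(Q_i)^p\le K^p\lambda^ph(Q^*).$$
The lemma, with $H=\lambda^ph(Q^*)$, gives
$$\lambda^p\sum_{i:\,Q_i\in\cB_\lambda}h(Q_i)\le\sum_i\min\{e(Q_i)^p,H\}\lesssim V(Q_0\setminus Q_m)+\lambda^ph(Q^*)\log K.$$
For $x\in Q_i\setminus Q_{i+1}$, the smallest cube of $\cT$ containing $x$ is $Q_i$. Hence the sets $Q_0\setminus Q_m$ coming from different chains are disjoint, and the terms $V(Q_0\setminus Q_m)$ add up to at most $1$. Summing over the chains and using \eqref{special}, we arrive at the good-$\lambda$ inequality
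$$\lambda^pN(\lambda)\le C(\log K)\big(1+\lambda^pN(K\lambda)\big)\le C(\log K)(1+K^{-p}A).$$
We choose $K$ with $CK^{-p}\log K\le1/2$ and take the supremum over $\lambda$ to finish the proof.
\end{proof}

\section{General weights and the full range}\label{Range}

By a scale we mean a number $2^k$, $k\in\Z$. Given any positive function $h$ on the set of scales, write $h(Q)=h(\ell(Q))$, and similarly for other functions of the scale. Define
$$\|f\|_{\cO_h}:=\Bigg(\sup_{\lambda>0}\lambda^p\sum_{Q\in\cD,\ e(Q)^p>\lambda^ph(Q)}h(Q)\Bigg)^{1/p}.$$
For $h(t)=t^{n-\gamma}$ this is the quasi-norm of $\Oga$. We want to know when
\begin{equation}\label{embedding}
\|f\|_{\cO_h}\le C\|f\|_\JNa\quad\text{for all } f\in L^1_{loc}(\rn).
\end{equation}

Only the range $-n/p'\le\alpha\le1$ is of interest, as otherwise $\JNa$ consists of constants. For $\alpha<-n/p'$ this is seen by letting $Q$ increase to $\rn$ in the bound $\int_Q|f-f_Q|\le\ell(Q)^{n-\theta}\|f\|_\JNa$. For $\alpha>1$ it follows from \eqref{mollify} below. Note that $\alpha<0$ then forces $p>1$. We set
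$$d:=\begin{cases}n,&\alpha\ge0,\\ n+\alpha p',&\alpha<0,\end{cases}\qquad u(t):=\frac{h(t)}{t^d}.$$
Then $0\le d\le n$ and, with $\alpha_+=\max\{\alpha,0\}$,
\begin{equation}\label{exponents}
n-\theta=\alpha_++\frac d{p'}.
\end{equation}

\begin{definition}
An \emph{obstruction} of length $M$ for $h$ is a sequence of scales $t_1>\dots>t_M$ such that
$$h(t_j)\le\tfrac12h(t_i)\quad\text{and}\quad u(t_j)\ge\tfrac12u(t_i)\qquad\text{for all }i<j.$$
\end{definition}

\begin{theorem}\label{weights}
Assume \eqref{standing} and $\alpha<1$. Then \eqref{embedding} holds if and only if the lengths of the obstructions for $h$ are bounded. If they are at most $M$, one can take $C\lesssim M^{1/p}$.
\end{theorem}

For powers we can include the remaining values of $\alpha$.

\begin{theorem}\label{powers}
Let $1\le p<\infty$, $-n/p'\le\alpha\le1$ and $\gamma\in\R$. The inequality
$$\|f\|_{\Oga}\lesssim\|f\|_\JNa$$
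holds if and only if one of the following is true:
\begin{itemize}
\item[(i)] $\gamma<n-d$ or $\gamma>n$;
\item[(ii)] $\gamma=n$ and \eqref{standing} holds;
\item[(iii)] $\alpha=1$, and either $p>1$ and $\gamma>0$, or $p=1$ and $\gamma>1$.
\end{itemize}
In particular, for $\JNp(\rn)$ with $1<p<\infty$, it holds exactly when $\gamma<0$ or $\gamma\ge n$.
\end{theorem}

Both proofs use a simple bound for the subcubes of a given cube.

\begin{lemma}\label{subcubes}
Let $R\in\cD$ and let $t\le\ell(R)$ be a scale. Let $\Sigma(R,t)$ be the sum of $h(Q)$ over the dyadic cubes $Q\subset R$ with $\ell(Q)=t$ and $e(Q)^p>h(Q)$. Then
$$\Sigma(R,t)\le\frac{u(t)}{u(R)}h(R)\ \text{ if }\alpha\ge0,\qquad
\Sigma(R,t)\le2\Big(\frac{u(t)}{u(R)}\Big)^{1/p'}e(R)h(R)^{1/p'}\ \text{ if }\alpha<0.$$
\end{lemma}

\begin{proof}
The first bound follows by counting all the subcubes of sidelength $t$. If $\alpha<0$, then by \eqref{exponents} each cube in the sum satisfies
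$$h(Q)<e(Q)h(Q)^{1/p'}=u(t)^{1/p'}\int_Q|f-f_Q|\le2u(t)^{1/p'}\int_Q|f-f_R|.$$
We add these inequalities and use $\int_R|f-f_R|=e(R)(h(R)/u(R))^{1/p'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
The necessity is Claim~\ref{ClaimCantor}. For the sufficiency, suppose no obstruction is longer than $M$. Let $a(t)=\lfloor\log_2h(t)\rfloor$ and $b(t)=\lfloor\log_2u(t)\rfloor$. Define a partial order on the scales by
$$t'\prec t\quad\Longleftrightarrow\quad t'<t,\quad a(t')<a(t),\quad b(t')\ge b(t).$$
Taking every second element of a totally ordered set produces an obstruction, so such sets have at most $2M$ elements. Sorting each scale by the size of the largest totally ordered set having it as top element, we split the scales into at most $2M$ sets $T$ of pairwise incomparable elements. By homogeneity it suffices to prove
\begin{equation}\label{antichain}
\sum_{Q\in\cC}h(Q)\lesssim\|f\|_\JNa^p
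\end{equation}
for a finite collection $\cC\subset\cD$ of cubes with $e(Q)^p>h(Q)$ and with sidelengths in one such $T$.

If $t'<t$ are in $T$ and $b(t')=b(t)$, then $a(t')\ge a(t)$, and so
$$\Big(\frac t{t'}\Big)^d=\frac{u(t')}{u(t)}\frac{h(t)}{h(t')}<4.$$
As $d>0$, the function $b$ takes each value at most $1+2/d$ times on $T$.

Call $R\in\cC$ principal if $b(R)\ge b(R')$ for every $R'\in\cC$ containing $R$. Each $Q\in\cC$ lies in a principal cube $R$ with $b(Q)\le b(R)$, obtained by maximizing $b$ over the cubes of $\cC$ which contain $Q$. Summing the geometric series given by Lemma~\ref{subcubes} over $t\in T$ with $b(t)\le b(R)$, we get
\begin{equation}\label{principal}
\sum_{Q\in\cC}h(Q)\lesssim\sum_{R\text{ principal}}h(R)\ \text{ if }\alpha\ge0,\qquad
\sum_{Q\in\cC}h(Q)\lesssim\sum_{R\text{ principal}}e(R)h(R)^{1/p'}\ \text{ if }\alpha<0.
\end{equation}
If $R\subsetneq R'$ are principal, then $b(R)\ge b(R')$, and incomparability forces $a(R)\ge a(R')$. Theorem~\ref{monotone} thus applies to the principal cubes with the weight $2^{a(R)}\in(h(R)/2,h(R)]$. It gives
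$$\sum_{R\text{ principal},\ e(R)>2^jh(R)^{1/p}}h(R)\lesssim2^{-jp}\|f\|_\JNa^p,\qquad j\ge0.$$
For $\alpha\ge0$, the case $j=0$ proves \eqref{antichain}. For $\alpha<0$ we have $p>1$. Grouping the cubes by the size of $e(R)/h(R)^{1/p}$, we bound the last sum in \eqref{principal} by a constant times $\sum_{j\ge0}2^{j(1-p)}\|f\|_\JNa^p$, and \eqref{antichain} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Here $h(t)=t^{n-\gamma}$. For (i) we use minimal and maximal cubes, as in \cite[Lemma 3.1]{DS}. Let $\cC\subset\cD$ be a finite collection of cubes with $e(Q)^p>h(Q)$. If $\gamma>n$, the sum of $h$ over all the dyadic cubes containing a given cube $R$ is comparable to $h(R)$. If $\gamma<n-d$, then $u$ is a positive power, and by Lemma~\ref{subcubes} the sum of $h$ over the cubes of $\cC$ contained in a given $R\in\cC$ is $\lesssim e(R)^p$. So $\sum_{Q\in\cC}h(Q)\lesssim\sum_Re(R)^p$, where $R$ runs over the minimal cubes of $\cC$ in the first case and over the maximal ones in the second. Both collections are disjoint, which proves the inequality.

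Case (ii) is Theorem~\ref{monotone} with $h=1$.

For (iii), let $\zeta_t$ be a standard mollifier supported in $B(0,t)$. On a cube $Q$ of sidelength $t$ we have $|\nabla(f*\zeta_t)|\lesssim t^{-1}O(f,3Q)$. The triples of the cubes in a grid form $3^n$ disjoint collections, so for any $\alpha$,
\begin{equation}\label{mollify}
\|\nabla(f*\zeta_t)\|_{L^p}\lesssim t^{\alpha-1}\|f\|_\JNa.
\end{equation}
By \cite[Theorem 1.1]{LYYZZ} with the constant weight, whose case $p=1$ is \cite[Theorems 3.1 and 4.1]{CDDD},
$$\|g\|_{\cO^p_{\gamma-p,\gamma}}\lesssim\|\nabla g\|_{L^p},\qquad g\in\dot W^{1,p}(\rn),$$
provided $p>1$ and $\gamma\ne0$, or $p=1$ and $\gamma\notin[0,1]$. We apply this to $g=f*\zeta_t$ and let $t\to0$, noting that $O(f*\zeta_t,Q)\to O(f,Q)$ for each $Q$.

Conversely, suppose $\alpha<1$ and $n-d\le\gamma<n$. Then $h$ is a positive power and $u$ is nonincreasing, so there are obstructions of every length and Claim~\ref{ClaimCantor} applies. The other cases outside (i)--(iii) are those in Claim~\ref{ClaimBoundary}.
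\end{proof}

\begin{remark}
When \eqref{embedding} fails, so does the inclusion of sets $\JNa\subset\cO_h$. Indeed, $\JNa$ modulo constants is complete, since a Cauchy sequence with mean zero on the unit cube converges in $L^1_{loc}$ and the seminorm is lower semicontinuous. The sets $\{\|f\|_{\cO_h}\le k\}$, $k\in\mathbb N$, are closed in it. If they covered the space, one of them would contain a ball by Baire's theorem, and the quasi-triangle inequality would give \eqref{embedding}. This justifies the form in which we stated \eqref{new}.
\end{remark}

\section{The continuous setting}\label{Continuous}

On the upper half-space let $d\nu_\gamma=t^{-1-\gamma}dx\,dt$, and put
$$m_\gamma(f)(x,t):=t^{\frac\gamma p-\alpha}O(f,B(x,t)).$$

\begin{corollary}\label{continuous}
Let $-n/p'\le\alpha\le1$. The inequality
$$\|m_\gamma(f)\|_{L^{p,\infty}(\R^{n+1}_+,\nu_\gamma)}\lesssim\|f\|_\JNa$$
holds if and only if one of the conditions {\rm(i)--(iii)} of Theorem~\ref{powers} is satisfied.
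\end{corollary}

\begin{proof}
Since $\JNa$ is translation invariant, it is enough to show
\begin{equation}\label{comparison}
\|f\|_\Oga\lesssim\|m_\gamma(f)\|_{L^{p,\infty}(\R^{n+1}_+,\nu_\gamma)}\lesssim\sup_{y\in\rn}\|f(\cdot-y)\|_\Oga.
\end{equation}
We argue as in \cite[Section 6]{DS}. The boxes $Q\times(\sqrt n\,\ell(Q),2\sqrt n\,\ell(Q)]$, $Q\in\cD$, are disjoint and have $\nu_\gamma$-measure $\approx\ell(Q)^{n-\gamma}$. On each of them $Q\subset B(x,t)$, so $O(f,Q)\lesssim O(f,B(x,t))$. This gives the first inequality.

For the second, recall that every ball $B(x,t)$ lies in a cube $Q$ with $\ell(Q)\approx t$ belonging to one of the $3^n$ shifted dyadic systems
$$\big\{2^j\big([0,1)^n+k+(-1)^j\tau\big):j\in\Z,\ k\in\Z^n\big\},\qquad\tau\in\{0,\tfrac13,\tfrac23\}^n.$$
Then $O(f,B(x,t))\lesssim O(f,Q)$, and the points $(x,t)$ associated with a given $Q$ have $\nu_\gamma$-measure $\lesssim\ell(Q)^{n-\gamma}$. It remains to note that every finite subcollection of one of these systems is a translate of a subcollection of $\cD$.
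\end{proof}

\section{Examples}\label{Examples}

We now prove the negative statements used above, and then show that the embeddings cannot be reversed.

\begin{claim}\label{ClaimCantor}
Let $-n/p'\le\alpha<1$. If $h$ has obstructions of every length, then \eqref{embedding} fails, even for $f\in C_c^\infty(\rn)$.
\end{claim}

\begin{example}\label{ExCantor}
Given $M$, we construct $F$ with $\|F\|_\JNa\lesssim1$ and $\|F\|_{\cO_h}^p\gtrsim M$. Let $0<\varepsilon\le1/2$ be a small constant, to be fixed in terms of $n,p,\alpha$ only. Choose $\Lambda\ge16$ so that $M\Lambda^{\alpha-1}\le\varepsilon$. Using \eqref{exponents}, set
$$w(t):=t^{n-\theta}h(t)^{-1/p'}=t^{\alpha_+}u(t)^{-1/p'}.$$
Along an obstruction, $w(t_j)\le2w(t_i)$ for $i<j$. Subsequences of obstructions are obstructions. By thinning out a long one and applying Ramsey's theorem, we find an obstruction $\ell_1>\dots>\ell_M$ for which the ratios $h(\ell_{k+1})/h(\ell_k)$ are as small as we wish, and either
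\begin{itemize}
\item[(A)] $w(\ell_j)\le\varepsilon w(\ell_i)$ for all $i<j$, or
\item[(B)] $\varepsilon w(\ell_i)<w(\ell_j)\le2w(\ell_i)$ for all $i<j$.
\end{itemize}
The best constant in \eqref{embedding} does not change if $h(t)$ is replaced by $ch(2^kt)$. So we may assume $\ell_1=1$ and $h(1)=1$.

\medskip\noindent
\emph{The cubes.} Since $d\le n$, we have $\ell_j^n/h(\ell_j)\le2\ell_i^n/h(\ell_i)$ for $i<j$. Let $\rho_k$ be the largest integer power of $2^n$ not exceeding $\min_{i\le k}\ell_i^n/h(\ell_i)$, and let $N_k=\rho_k\ell_k^{-n}$. Then
$$1=\rho_1\ge\rho_2\ge\dots\geq\rho_M,\qquad N_1=1,\qquad N_kh(\ell_k)\approx1,$$
and by the thinning we may assume $N_{k+1}\ge\Lambda^nN_k$. For $k<M$, the scale $\delta_k:=\ell_k(N_k/N_{k+1})^{1/n}$ then satisfies
$$\ell_{k+1}\le\delta_k\le\ell_k/\Lambda.$$
Let $\cC_1=\{[0,1)^n\}$. Given $\cC_k$, cut each of its cubes into dyadic cubes of sidelength $\delta_k$, which we call $k$-cells. Form $\cC_{k+1}$ by choosing one dyadic cube of sidelength $\ell_{k+1}$ in each $k$-cell. Thus $\#\cC_k=N_k$ and $|\bigcup\cC_k|=\rho_k$.

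Let $\mu_k$ be Lebesgue measure on $\bigcup\cC_k$, normalized to have total mass $1$. If $j\ge k$, then $\mu_j$ gives mass $1/N_k$ to each cube of $\cC_k$ and mass $1/N_{k+1}$ to each $k$-cell. If $j<k$, it gives mass at most $1/N_k$ to each cube of $\cC_k$.

Let $G_k$ be the union of the concentric cubes $\frac12Q$, $Q\in\cC_k$. The purpose of the cells is the following estimate: for $k<M$ and any cube $R$,
\begin{equation}\label{spread}
\mu_k(R\cap G_k)\le3^n\mu_M(R)\qquad\text{if }\ell(R)\ge3\delta_k.
\end{equation}
Indeed, if $R$ meets $\frac12Q$, then every side of the box $R\cap Q$ has length at least $\min\{\ell(R),\ell_k/4\}\ge3\delta_k$. The $k$-cells contained in this box therefore fill at least a fraction $3^{-n}$ of it, and $\mu_k$ and $\mu_M$ give them the same mass.

\medskip\noindent
\emph{The functions.} Fix a nonzero smooth function $\psi$ of mean zero supported in $(\frac14,\frac34)^n$. Let $\psi_Q(x)=\psi((x-x_Q)/\ell(Q))$, where $x_Q$ is the lower corner of $Q$, and set
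$$f_k:=\ell_k^{-\theta}N_k^{-1/p}\sum_{Q\in\cC_k}\psi_Q.$$
Then $\|f_k\|_{L^1}\approx\ell_k^{n-\theta}N_k^{1/p'}\approx w(\ell_k)$. Let $R$ be any cube and $r=\ell(R)$. Let $i$ be the first index with $\ell_i\le r$, with $i=M+1$ if there is none. We claim that
\begin{equation}\label{single}
e(f_k,R)\lesssim\eta_k(r)\,\mu_k(R\cap G_k)^{1/p},\qquad
\eta_k(r):=\begin{cases}(r/\ell_k)^{1-\alpha},&k<i,\\ w(\ell_k)/w(\ell_i),&k\ge i.\end{cases}
\end{equation}
For $k<i$, the Poincar\'e and H\"older inequalities give
$$e(f_k,R)\lesssim r^{1-\alpha}\|\nabla f_k\|_{L^p(R)}\lesssim r^{1-\alpha}\ell_k^{-1-\theta}N_k^{-1/p}|R\cap G_k|^{1/p},$$
which is \eqref{single} because $|R\cap G_k|=N_k\ell_k^n\mu_k(R\cap G_k)$.

For $k\ge i$ we first check that $\mu_k(R)\lesssim u(\ell_i)r^d$. If $i=1$ this is clear, as $r\ge1$. If $i>1$, then $\ell_i\le r<\ell_{i-1}$. Counting the $(i-1)$-cells which meet $R$, we get
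$$\mu_k(R)\lesssim\frac{1+(r/\delta_{i-1})^n}{N_i}\approx h(\ell_i)+\Big(\frac r{\ell_{i-1}}\Big)^nh(\ell_{i-1})\le\big(u(\ell_i)+u(\ell_{i-1})\big)r^d\le3u(\ell_i)r^d.$$
Hence, by \eqref{exponents},
$$e(f_k,R)\le2r^{\theta-n}\int_R|f_k|\lesssim r^{\theta-n}w(\ell_k)\mu_k(R\cap G_k)\lesssim w(\ell_k)\,r^{-\alpha_+}u(\ell_i)^{1/p'}\mu_k(R\cap G_k)^{1/p}.$$
As $r\ge\ell_i$, this proves \eqref{single}. The constants so far do not depend on $\varepsilon$, $\Lambda$ or $M$.

\medskip\noindent
\emph{Case} (A). Let $F=f_1+\dots+f_M$. Both parts of $\sum_k\eta_k(r)$ are dominated by geometric series, so this sum is $\lesssim1$. In \eqref{single} we use \eqref{spread} when $r\ge3\delta_k$, and $\eta_k(r)\lesssim\Lambda^{\alpha-1}$ when $r<3\delta_k$; for $k=M$ neither is needed. This yields, for every cube $R$,
$$e(F,R)\lesssim\mu_M(R)^{1/p}+\Lambda^{\alpha-1}\sum_{k<M}\mu_k(R)^{1/p}.$$
Taking the $\ell^p$ norm over a disjoint collection of cubes, we get $\|F\|_\JNa\lesssim1+M\Lambda^{\alpha-1}\le2$.

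On the other hand, if $Q\in\cC_k$ then $e(f_k,Q)=\|\psi\|_{L^1}N_k^{-1/p}$, while \eqref{single} gives
$$\sum_{j\ne k}e(f_j,Q)\lesssim(\Lambda^{\alpha-1}+\varepsilon)N_k^{-1/p}\le2\varepsilon N_k^{-1/p}.$$
We now fix $\varepsilon$ so small that $e(F,Q)\ge\frac12\|\psi\|_{L^1}N_k^{-1/p}$.

\medskip\noindent
\emph{Case} (B). Now $w(\ell_k)\approx1$ for all $k$, and we take $F=f_M$. Since $\eta_M(r)\lesssim1$, \eqref{single} gives $\|F\|_\JNa\lesssim1$. On each $Q\in\cC_k$ the function $F$ has mean zero and $\int_Q|F|=\|F\|_{L^1}/N_k\approx1/N_k$. Therefore
$$e(F,Q)\approx\ell_k^{\theta-n}N_k^{-1}\approx w(\ell_k)^{-1}N_k^{-1/p}\approx N_k^{-1/p}.$$

\medskip
In both cases $e(F,Q)^p\gtrsim h(Q)$ for all $Q\in\cC_1\cup\dots\cup\cC_M$. Consequently
$$\|F\|_{\cO_h}^p\gtrsim\sum_{k=1}^MN_kh(\ell_k)\approx M,$$
as required.
\end{example}

\begin{claim}\label{ClaimBoundary}
The inequality in Theorem~\ref{powers} fails in each of the following cases:
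\begin{itemize}
\item[(a)] $\gamma=n$ and $\alpha=-n/p'$;
\item[(b)] $\gamma=n=1$ and $\alpha=1/p$;
\item[(c)] $\gamma=0$ and $\alpha=1$;
\item[(d)] $0<\gamma\le1$ and $\alpha=p=1$.
\end{itemize}
\end{claim}

\begin{example}
In case (a) we have $\theta=n$, so $\|f\|_\JNa\le2\|f\|_{L^1}$. For $f=\chi_{[0,1)^n}$, all the cubes $Q=[0,2^k)^n$ with $k\ge1$ satisfy $e(Q)\ge1=h(Q)$, and the weak quasi-norm is infinite.

In case (b) we have $\theta=0$. The function $f=\chi_{[1/3,1)}$ is in $\JNa$, since at most two intervals of a disjoint collection carry any oscillation. However, $e(I)=4/9$ for each of the infinitely many dyadic intervals $I\subset[0,1)$ containing $1/3$.

When $\alpha=1$, the Poincar\'e inequality bounds $\|f\|_\JNa$ by $\|\nabla f\|_{L^p}$, or by the total variation if $p=1$. In case (c), take $f\in C_c^\infty$ equal to $x_1$ on $[0,1)^n$. Then $e(Q)^p=4^{-p}h(Q)$ for every dyadic $Q\subset[0,1)^n$, and $\sum h(Q)=\infty$.

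In case (d) with $\gamma=1$, take $f=\chi_{[1/3,1)\times[0,1)^{n-1}}$. The dyadic subcubes of $[0,1)^n$ meeting $\{x_1=1/3\}$ satisfy $e(Q)=\frac49h(Q)$, and each generation of them has total weight $1$.

Finally, for (d) with $0<\gamma<1$, take the intervals and measures of Example~\ref{ExCantor} in dimension one, for $\alpha=0$ and the weight $t^{1-\gamma}$. Let
$$g(s)=\mu_M((-\infty,s]),\qquad f(x)=g(x_1)\chi_{[0,1)^n}(x).$$
The total variation of $f$ is bounded independently of $M$. If $I\in\cC_k$ and $k<M$, each quarter of $I$ has $\mu_M$-measure $1/(4N_k)$, so $O(g,I)\gtrsim1/N_k\approx\ell_k^{1-\gamma}$. The $N_k\ell_k^{1-n}$ dyadic subcubes of $[0,1)^n$ which project onto these intervals satisfy $e(Q)\gtrsim\ell_k^{n-\gamma}$, and they have total weight $\approx1$. Hence the weak quasi-norm of $f$ is $\gtrsim M-1$.
\end{example}

That the inclusion \eqref{old} is proper was shown in \cite[Section 7]{DS}. Our last example shows that no choice of weight turns the embedding into a characterization, even if all translates of the dyadic grid are used. By \eqref{comparison}, the same is true of the quasi-norms in the upper half-space.

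\begin{claim}
Let $-n/p'<\alpha<1$. For every $h$, the inequality $\|f\|_\JNa\le C\sup_y\|f(\cdot-y)\|_{\cO_h}$ fails.
\end{claim}

\begin{example}
With $\psi$ as in Example~\ref{ExCantor}, let
$$f=\sum_{j=1}^Mj^{-1/p}\psi(\cdot-x_j),$$
where the $x_j$ are so far apart that no cube of sidelength at most $L\geq1$ meets two of the cubes $x_j+[0,1)^n$. Then $\|f\|_\JNa^p\gtrsim\sum_{j\le M}1/j$.

Consider any translate of $\cD$ and any $\lambda>0$. At a scale $t\le L$, the $j$th term meets at most $\kappa(t)=C\max\{1,t^{-n}\}$ cubes. On these, $e(Q)\le j^{-1/p}\beta(t)$, where $\beta(t)=C\min\{t^{\theta+1},t^{\theta-n}\}$. So at most $\beta(t)^p/(\lambda^ph(t))$ values of $j$ can give cubes with $e(Q)^p>\lambda^ph(t)$. These scales therefore contribute to $\lambda^p\sum h(Q)$ at most
$$\sum_t\kappa(t)\beta(t)^p\approx\sum_{t\le1}t^{(1-\alpha)p}+\sum_{t>1}t^{(\theta-n)p}\lesssim1.$$
The scales $t>L$ contribute at most
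$$\sum_{\ell(Q)>L}e(Q)^p\le\sum_{t>L}\big(2t^{\theta-n}\|f\|_{L^1}\big)^p,$$
which is less than $1$ if $L$ is large enough in terms of $M$. Thus $\sup_y\|f(\cdot-y)\|_{\cO_h}\lesssim1$, while $\|f\|_\JNa\to\infty$ as $M\to\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies and R. DeVore, \emph{Harmonic analysis of the space BV}, Rev. Mat. Iberoamericana \textbf{19} (2003), 235--263.

\bibitem{DHKY} G. Dafni, T. Hyt\"onen, R. Korte and H. Yue, \emph{The space $JN_p$: nontriviality and duality}, J. Funct. Anal. \textbf{275} (2018), 577--603.

\bibitem{DS} G. Dafni and S. Shaabani, \emph{A dyadic approach to weak characterizations of function spaces}, arXiv:2409.07395.

\bibitem{DM} \'O. Dom\'inguez and M. Milman, \emph{New Brezis-Van Schaftingen-Yung-Sobolev type inequalities connected with maximal inequalities and one parameter families of operators}, Adv. Math. \textbf{411} (2022), 108774.

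\bibitem{Frank} R. L. Frank, \emph{A characterization of $\dot W^{1,p}(\R^d)$}, Pure Appl. Funct. Anal. \textbf{9} (2024), 53--68.

\bibitem{HYYZ} T. P. Hyt\"onen, D. Yang, W. Yuan and Y. Zhao, \emph{Weak-type characterizations of Sobolev and bounded variation spaces on metric measure spaces}, arXiv:2608.24106.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{KT} R. Korte and T. Takala, \emph{The John-Nirenberg space: equality of the vanishing subspaces $VJN_p$ and $CJN_p$}, arXiv:2303.12064.

\bibitem{LYYZZ} Y. Li, D. Yang, W. Yuan, Y. Zhang and Y. Zhao, \emph{Sharp weighted Cohen--Dahmen--Daubechies--DeVore inequality with applications to (weighted) critical Sobolev spaces, Gagliardo--Nirenberg inequalities, and Muckenhoupt weights}, arXiv:2405.19790.

\bibitem{Sh} S. Shaabani, \emph{A view from above on $\JNp(\rn)$}, arXiv:2502.06579.

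\bibitem{TYY} J. Tao, D. Yang and W. Yuan, \emph{John--Nirenberg--Campanato spaces}, arXiv:1901.03831.

\end{thebibliography}

\end{document}
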